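\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\var}{var}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exceptional sequences of string algebras and strand diagrams on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Igusa, Matherne and Ostroff classified the exceptional sequences of type $\mathbb A$ quivers by strand diagrams. We extend the classification of complete exceptional sequences to the derived category of every string algebra with acyclic quiver, and in particular to type $\mathbb A$ quivers with arbitrary relations. To such an algebra we attach a surface and a mapping class. We prove that complete exceptional sequences are in bijection with the factorizations of this class into right-handed Dehn twists about homologically nontrivial curves. The theorem also holds for Fukaya--Seidel categories of plane curve singularities and for path algebras of acyclic quivers. In the latter case it classifies sequences of every length.
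\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exceptional sequence plays the role of a triangular basis in a derived category, and it is a basic problem to list all of them. For a quiver of type $\mathbb A$, Garver, Igusa, Matherne and Ostroff \cite{GIMO} solved this problem with labeled diagrams of curves, which they call strands. Related descriptions are known in several other settings:
\begin{itemize}
\item curves on surfaces describe the exceptional sequences in types $\mathbb D$ \cite{CG} and $\widetilde{\mathbb A}$ \cite{Mar};
\item surface dissections and branched coverings describe the full exceptional sequences of gentle algebras \cite{CS,CHS};
\item for an acyclic quiver, complete exceptional sequences are factorizations of a Coxeter element \cite{IS}, and exceptional representations are given by curves in a punctured disc, in general not uniquely \cite{LL,FT,Ngu}.
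\end{itemize}

These results rely either on a list of the indecomposable objects or on the transitivity of the braid group action for hereditary algebras \cite{CB,Rin}. Neither tool is available for a type $\mathbb A$ quiver with arbitrary relations. For instance, the linear quiver with $pq$ vertices, modulo the paths of length $p+1$, is derived equivalent to $\Bbbk\mathbb A_p\otimes\Bbbk\mathbb A_q$ \cite{Lad}, which is wild for large $p$ and $q$. Among string algebras transitivity can actually fail \cite{CHS}.

We give a classification that uses neither tool. Let $\Bbbk$ be a field and $Q$ a connected acyclic quiver with $n\ge2$ vertices. We consider two kinds of algebras $\Lambda=\Bbbk Q/I$.
\begin{itemize}
\item[(S)] The ideal $I$ is generated by paths of length at least two, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.
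\item[(H)] The ideal $I$ is zero.
\end{itemize}
Class (S) contains every string algebra with acyclic quiver, hence every type $\mathbb A$ quiver with any admissible relations.

In Section~\ref{sec:alg} we build from $\Lambda$ a surface $\Sigma$ and a mapping class $\varphi$. A \textbf{strand} is an isotopy class of unoriented simple closed curves on $\Sigma$ that are nonzero in $H_1(\Sigma)$. We write $t_c$ for the right-handed Dehn twist about $c$, and $i(-,-)$ for the geometric intersection number. A \textbf{labeled strand diagram} is a sequence of strands $(c_1,\dots,c_k)$ with $t_{c_1}\cdots t_{c_k}=\varphi$.

\begin{theorem}\label{main}
Let $\Lambda$ be of class (S) or (H). Every exceptional object $X$ of $D^b(\Lambda)$ determines a strand $c(X)$, and the following hold.
\begin{itemize}
\item[$a)$] The map $(E_1,\dots,E_n)\mapsto(c(E_1),\dots,c(E_n))$ is a bijection from the complete exceptional sequences of $D^b(\Lambda)$, up to shifts, to the labeled strand diagrams.
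\item[$b)$] For an exceptional pair $(X,Y)$ we have $\dim\Hom^*(X,Y)=i(c(X),c(Y))$, and the left mutation of $Y$ through $X$ has strand $t_{c(X)}(c(Y))$.
\item[$c)$] In class (H), for each $k\le n$, the same map is a bijection from the exceptional sequences of length $k$ to the initial segments of length $k$ of labeled strand diagrams.
\end{itemize}
\end{theorem}

The main content is part $a)$ for class (S). For type $\mathbb A$ quivers without relations, part $c)$ is the bijection of \cite{GIMO} lifted to a branched double cover. Part $c)$ is false in class (S), as Example~\ref{sharp} shows. We do not treat quivers with oriented cycles.

Several ideas in the proof come from earlier work. Directed categories of curves, and the duality in Lemma~\ref{triangle}, belong to Seidel's theory of Lefschetz fibrations \cite{Sei08,Sei12}. Lemma~\ref{tech}~$b)$ is a form of the factorization of twists in \cite{HLS}. Exceptional sequences on certain rational surfaces are compared with vanishing cycles in genus one in \cite{AKO,HK}, and restriction to a Calabi--Yau curve is used to prove fullness in \cite{BoKe}. Our surfaces are variants of the plumbings along chord diagrams in \cite{Hir}. To obtain a bijection, we reconstruct the category from an arbitrary factorization of $\varphi$, one band of the plumbing at a time.

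Section~\ref{sec:prelim} collects the facts that we quote. In Section~\ref{sec:strands} we prove the classification for an arbitrary plumbing of Hopf bands (Theorem~\ref{bij}). It rests on Lemma~\ref{tech}, whose proof is postponed to Section~\ref{sec:proof}. In Section~\ref{sec:alg} we realize the algebras above by plumbings and deduce Theorem~\ref{main}. Section~\ref{sec:app} discusses type $\mathbb A$, plane curve singularities, and shorter sequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exceptional sequences}

Our triangulated categories come with dg enhancements, and the spaces $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$ are finite dimensional. Functors are dg quasi-functors. Morphisms between functors are taken in the derived category of bimodules. We identify a dg category $\cA$ with its diagonal bimodule and put $\cA^\vee(X,Y)=\cA(Y,X)^*$.

An object $E$ is \textbf{exceptional} if $\Hom^*(E,E)=\Bbbk$. An \textbf{exceptional sequence} is a sequence $(E_1,\dots,E_k)$ of such objects with $\Hom^*(E_j,E_i)=0$ for $i<j$. We count sequences up to isomorphism and shift of their terms. A sequence is \textbf{complete} if its length is the rank of the Grothendieck group $K_0$, and \textbf{full} if it generates the category. Full sequences are complete. In $D^b(\Bbbk Q)$ every exceptional object is a shifted representation, so we recover the usual notions.

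The subcategory generated by an exceptional sequence is admissible, and so are its orthogonals in a category that has a full exceptional sequence. On an admissible subcategory of such a category, every cohomological functor of finite type is representable \cite{BK}.

\subsection{Curves on a framed surface}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary. Mark finitely many boundary points, at least two on each boundary component. An \textbf{arc} is an isotopy class of embedded paths joining two distinct marked points. Mapping classes fix the boundary pointwise, and are determined by their action on arcs \cite{FM}. Homology has integer coefficients.

Fix a \textbf{framing} of $\Sigma$, that is, a nowhere vanishing vector field $\nu$. A \textbf{grading} of a curve is a continuous real lift $\theta$ of the angle from $\nu$ to its tangent line. A closed curve is \textbf{gradable} if its winding number is zero. A simple closed curve that is zero in homology has odd winding number, by the Poincar\'e--Hopf theorem. So every gradable simple closed curve is a strand.

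Let $\cF$ be the partially wrapped Fukaya category of these data \cite{HKK}. It is the perfect derived category of a finite dimensional, homologically smooth graded gentle algebra. We use the following known properties.

\begin{itemize}
\item[(F1)] \emph{Objects} \cite[Theorem 4.3]{HKK}, \cite[\S\S2--3]{OPS}. The category $\cF$ is Krull--Schmidt. Up to shift, its indecomposables correspond bijectively to the nontrivial homotopy classes of paths between marked points and to the pairs $(c,W)$, where $c$ is a primitive gradable closed curve and $W$ is an indecomposable local system on $c$. Shifts correspond to gradings. The objects $X_a$ of arcs $a$ are exceptional and generate $\cF$. The sums of shifts of the objects $B_{c,W}$ of closed curves form a triangulated subcategory $\cC$, the orthogonal of the boundary segments.

\item[(F2)] \emph{Morphisms} \cite[\S3]{OPS}. Take local systems of rank one and curves in minimal position. The morphisms from a closed curve to an arc, or to a different closed curve, have a basis indexed by the crossings. If $\theta$ and $\theta'$ are the gradings of source and target at a crossing, its degree is $\lceil(\theta'-\theta)/\pi\rceil$. A closed curve has one endomorphism in each of the degrees $0$ and $1$, and two more for each self-crossing.

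\item[(F3)] \emph{Compositions} \cite[(13b)]{Sei08}. For three distinct closed curves as in (F2), the product of crossings $x$ and $y$ is a sum over the immersed triangles with corners $x,y,z$ and $\deg z=\deg x+\deg y$. Each triangle contributes a nonzero multiple of $z$.

\item[(F4)] \emph{Twists} \cite{Opp}, \cite[\S17]{Sei08}. Let $B$ be a shift of $B_{c,W}$ with $c$ simple and $W$ of rank one. Then $T_B(Z)=\mathrm{cone}(\Hom^*(B,Z)\otimes B\to Z)$ is an autoequivalence of $\cF$, and $T_B(X_a)\cong X_{t_c(a)}$ up to shift for every arc $a$.

\item[(F5)] \emph{Duality.} There is an isomorphism of bimodules $\cC\cong\cC^\vee[-1]$. This is the relative Calabi--Yau structure of \cite[Theorem 7.2]{BD}, restricted to the orthogonal of the boundary segments.
\end{itemize}

Call $B\in\cC$ \textbf{spherical} if $\Hom^*(B,B)\cong\Bbbk\oplus\Bbbk[-1]$. The endomorphisms of $W$ embed in those of $B_{c,W}$. So by (F1) and (F2), the spherical objects are exactly the graded strands with a local system of rank one.

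\begin{lemma}\label{tensor}
A local system $V$ of finite rank $r$ on $\Sigma$ defines a functor $G_V:\cF\to\cF$ with
\[
G_VX_a\cong X_a^{\oplus r},\qquad G_VB_{c,W}\cong B_{c,W\otimes V|_c},
\]
where $B_{c,W}$ is extended additively in $W$. Short exact sequences of local systems give triangles of functors. If $r=1$, then $G_V$ is an autoequivalence.
\end{lemma}

\begin{proof}
The quiver of the gentle algebra is homotopy equivalent to $\Sigma$ \cite[\S1]{OPS}. Thus $V$ gives a space $V_x$ for each vertex $x$ and an isomorphism $V(p)$ for each path $p$. Send the projective $P_x$ to $P_x\otimes V_x$, and $p$ to $p\otimes V(p)$. This respects the relations, which are monomial, and extends to twisted complexes. It is exact in $V$, and has inverse $G_{V^*}$ when $r=1$. On the complex of a curve it inserts the parallel transport of $V$ along that curve, which gives the two formulas.
\end{proof}

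\section{Strand diagrams}\label{sec:strands}

\subsection{Exceptional sequences and strand diagrams}

\begin{definition}
A \textbf{plumbing} on a framed surface $\Sigma$ is a sequence $C=(C_1,\dots,C_n)$ of gradable strands for which there are pairwise disjoint arcs $b_1,\dots,b_n$ such that $b_i$ crosses $C_i$ exactly once and misses $C_j$ for $j>i$. Its \textbf{monodromy} is $\varphi=t_{C_1}\cdots t_{C_n}$. Labeled strand diagrams are taken with respect to this $\varphi$.
\end{definition}

Intersecting with the $b_i$ shows that the $C_i$ form a basis of a direct summand $H$ of $H_1(\Sigma)$.

\begin{lemma}\label{top}
Let $(c_1,\dots,c_k)$ be a labeled strand diagram. Then $k=n$, the $c_j$ form a basis of $H$, and each $c_j$ is gradable.
\end{lemma}

\begin{proof}
Cutting along $b_1,\dots,b_n$ in turn exhibits the open book $(\Sigma,\varphi)$ as an iterated stabilization of an open book with trivial monodromy. So its $3$-manifold is $S^3$ or a connected sum of copies of $S^1\times S^2$. The Lefschetz fibration over the disc with vanishing cycles $c_1,\dots,c_k$ is a Stein filling of this manifold, because the $c_j$ are nonzero in homology \cite{LP}. By Eliashberg's theorem, every such filling is diffeomorphic to a $4$-ball with $1$-handles attached \cite{Eli}, \cite[Theorem 16.9]{CE}. The groups $H_2$ and $H_1$ of the fibration are the kernel and cokernel of the map $\mathbb Z^k\to H_1(\Sigma)$ given by the $c_j$. Hence the $c_j$ are part of a basis of $H_1(\Sigma)$.

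Let $\var(\varphi)\subset H_1(\Sigma)$ be the group of classes $\varphi(a)-a$, where $a$ runs over the relative $1$-cycles of $(\Sigma,\partial\Sigma)$. It lies in the span of the $c_j$. Choose $a_j$ with $a_j\cdot c_l=\delta_{jl}$. Then $\varphi(a_j)-a_j$ equals $\pm c_j$ plus a combination of $c_1,\dots,c_{j-1}$. So $\var(\varphi)$ is the span of the $c_j$. The same applies to the $C_i$. Hence this span is $H$, and $k=n$.

Since the $c_j$ are part of a basis, we can rotate $\nu$ by a map $g:\Sigma\to S^1$ to obtain a framing $\nu'$ for which they are all gradable. A twist about a gradable curve preserves the framing up to homotopy relative to the boundary. Thus $\varphi$ preserves both $\nu$ and $\nu'$ in this sense, and $g\circ\varphi$ is homotopic to $g$ relative to the boundary. So $g$ has degree zero on $\var(\varphi)=H$. Therefore $c_j$ has the same winding number for $\nu$ as for $\nu'$.
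\end{proof}

\begin{definition}
Let $B=(B_1,\dots,B_k)$ be a sequence of spherical objects. The \textbf{directed category} $\cA_B$ is the dg category with objects $L_1,\dots,L_k$ and
\[
\cA_B(L_i,L_j)=\begin{cases}\cF(B_i,B_j)&i<j,\\ \Bbbk\cdot\id&i=j,\\ 0&i>j.\end{cases}
\]
Its triangulated hull $\cD_B$ has the full exceptional sequence $(L_1,\dots,L_k)$. The inclusion $L_i\mapsto B_i$ extends to a functor $\partial:\cD_B\to\cC\subset\cF$.
\end{definition}

Let $\cU\subset\cD_B$ be admissible and let $Z\in\cF$. We call a morphism $\eta:\partial Y\to Z$ with $Y\in\cU$ \textbf{universal} if the induced map
\[
\Hom^*(X,Y)\longrightarrow\Hom^*(\partial X,Z)
\]
is bijective for all $X\in\cU$. By representability, a universal morphism exists and is unique up to isomorphism. We write $R_\cU Z$ for $Y$ and $T_\cU Z$ for the cone of $\eta$.

The next lemma contains the homological algebra that we need. It is proved in Section~\ref{sec:proof}.

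\begin{lemma}\label{tech}
Let $B$ be any sequence of spherical objects, and let $\cU\subset\cD_B$ be admissible.
\begin{itemize}
\item[$a)$] If $X\in\cD_B$ is exceptional, then $\partial X$ is spherical. If $\Hom^*(Y,X)=0$, then $\partial:\Hom^*(X,Y)\to\Hom^*(\partial X,\partial Y)$ is bijective.
\item[$b)$] Let $E\in\cU$ be exceptional and $\cV=\{X\in\cU:\Hom^*(X,E)=0\}$. Then $T_\cU Z\cong T_{\partial E}T_\cV Z$ for all $Z\in\cF$.
\item[$c)$] If $\partial R_\cU X_a=0$ for every arc $a$, then $\cU=0$.
\item[$d)$] Let $(E_j)$ be a full exceptional sequence of $\cD_B$, let $\rho$ be a local system of rank one on $\Sigma$, and let $B'_j\cong G_\rho\partial E_j$. Then there is an equivalence $\alpha:\cD_{B'}\to\cD_B$ with $\alpha L'_j\cong E_j$ and $G_\rho\partial\alpha\cong\partial'$. Here $L'_j$ and $\partial'$ refer to $\cD_{B'}$.
\item[$e)$] If an autoequivalence $\alpha$ of $\cD_B$ satisfies $\partial\alpha\cong\partial$ and $\alpha L_i\cong L_i$ for all $i$, then $\alpha\cong\id$.
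\item[$f)$] Every complete exceptional sequence of $\cD_B$ is full.
\end{itemize}
\end{lemma}

Fix a plumbing $C$ and a spherical object $\widehat C_i$ on each $C_i$. Write $\cD_C$ for the resulting category. For an exceptional object $X$, let $c(X)$ be the strand of the spherical object $\partial X$.

\begin{proposition}\label{pairs}
The following hold in $\cD_C$.
\begin{itemize}
\item[$a)$] For an exceptional sequence $(E_1,\dots,E_k)$, the product $t_{c(E_1)}\cdots t_{c(E_k)}$ depends only on the subcategory that the sequence generates.
\item[$b)$] The strand $c(X)$ determines the class $[X]\in K_0(\cD_C)$ up to sign.
\item[$c)$] For an exceptional pair $(X,Y)$ we have $\dim\Hom^*(X,Y)=i(c(X),c(Y))$. The left mutation $Y'=\mathrm{cone}(\Hom^*(X,Y)\otimes X\to Y)$ has strand $t_{c(X)}(c(Y))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cU$ be generated by the $E_j$. Repeated use of Lemma~\ref{tech}~$b)$ gives $T_\cU X_a\cong T_{\partial E_1}\cdots T_{\partial E_k}X_a$. By (F4) and (F1), $\cU$ determines the action of the product on arcs. This proves $a)$.

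The Euler characteristics $\chi(\partial-,X_{b_i})$ are linear forms on $K_0(\cD_C)$. Their matrix on the $L_j$ is triangular with diagonal entries $\pm1$, so they separate classes. By (F2), the strand $c(X)$ determines their values on $X$ up to a common sign. This proves $b)$.

For an exceptional pair, $\chi(Y,X)=0$ and $\chi(X,X)=1$. So $c(X)\ne c(Y)$ by $b)$, and the dimension formula follows from Lemma~\ref{tech}~$a)$ and (F2). Finally, $(Y',X)$ is an exceptional pair generating the same subcategory as $(X,Y)$. Hence $t_{c(Y')}=t_{c(X)}t_{c(Y)}t_{c(X)}^{-1}$, and a Dehn twist determines its curve.
\end{proof}

\begin{theorem}\label{bij}
For every plumbing $C$, the map $(E_j)\mapsto(c(E_j))$ is a bijection from the complete exceptional sequences of $\cD_C$ to the labeled strand diagrams. Moreover, if $B$ is a sequence of spherical objects whose strands form a labeled strand diagram, then $\cD_B\simeq\cD_C$.
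\end{theorem}

\begin{proof}
A complete sequence is full by Lemma~\ref{tech}~$f)$. Comparing it with $(L_1,\dots,L_n)$ by Proposition~\ref{pairs}~$a)$, we see that its twists multiply to $\varphi$. So the map is well defined.

\emph{Surjectivity.} Let $(c_1,\dots,c_n)$ be a labeled strand diagram. By Lemma~\ref{top} we can choose a spherical object $B_j$ on each $c_j$. We will find a full exceptional sequence $(Y_1,\dots,Y_n)$ in $\cD_B$ whose strands are $C_1,\dots,C_n$.

Put $\varphi_i=t_{C_i}\cdots t_{C_n}$ and $\varphi_{n+1}=1$. We construct admissible subcategories $\cD_B=\cU_1\supset\cU_2\supset\dots\supset\cU_{n+1}$ such that
\begin{equation}\label{ind}
T_{\cU_i}X_a\cong X_{\varphi_i(a)}\quad\text{up to shift, for every arc $a$.}
\end{equation}
For $i=1$ this follows from Lemma~\ref{tech}~$b)$, (F4), and the equation $t_{c_1}\cdots t_{c_n}=\varphi$.

Assume \eqref{ind} for some $i\le n$. Put $b=b_i$ and $b'=t_{C_i}(b)$. Then $b'=\varphi_i(b)$, because $b$ misses $C_j$ for $j>i$. Since $b$ crosses $C_i$ once, (F4) gives a triangle $\widehat C_i\to X_b\to X_{b'}$, after suitable shifts of the two arcs. Its first map induces a bijection $\Hom^*(X_b,X_b)\to\Hom^*(\widehat C_i,X_b)$. Hence $\Hom^*(X_{b'},X_b)=0$.

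Now let $Y_i=R_{\cU_i}X_b$. By \eqref{ind} there is a triangle
\[
\partial Y_i\xrightarrow{\ \eta\ }X_b\longrightarrow X_{b'}[s]
\]
for some $s$. Universality and the vanishing just proved give
\[
\Hom^*(Y_i,Y_i)\cong\Hom^*(\partial Y_i,X_b)\cong\Hom^*(X_b,X_b)=\Bbbk.
\]
So $Y_i$ is exceptional, its strand $e$ satisfies $i(e,b)=1$, and $\eta$ spans $\Hom^*(\partial Y_i,X_b)$. The cone of $\eta$ is therefore $T_{\partial Y_i}X_b$, and so $t_e(b)=b'=t_{C_i}(b)$. When a curve crosses $b$ once, it is freely homotopic to the loop formed by $b$ and its twist. Thus $e=C_i$.

Set $\cU_{i+1}=\{X\in\cU_i:\Hom^*(X,Y_i)=0\}$. Up to shift, Lemma~\ref{tech}~$b)$ and (F4) give
\[
T_{\partial Y_i}T_{\cU_{i+1}}X_a\cong X_{\varphi_i(a)}\cong T_{\partial Y_i}X_{\varphi_{i+1}(a)}.
\]
As $T_{\partial Y_i}$ is an equivalence, \eqref{ind} holds for $i+1$.

At the last stage, $\partial R_{\cU_{n+1}}X_a$ is the fibre of a morphism from $X_a$ to a shift of $X_a$. This morphism is zero or invertible, since $X_a$ is exceptional. It is not zero, since $X_a$ is not a summand of an object of $\cC$. So the fibre vanishes, and $\cU_{n+1}=0$ by Lemma~\ref{tech}~$c)$. Thus $(Y_1,\dots,Y_n)$ is a full exceptional sequence.

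The $C_i$ are part of a basis of $H_1(\Sigma)$. After shifting the $Y_i$, we can therefore find $\rho$ of rank one with $G_\rho\partial Y_i\cong\widehat C_i$ for all $i$. Lemma~\ref{tech}~$d)$ gives an equivalence $\alpha:\cD_C\to\cD_B$ with $G_\rho\partial\alpha\cong\partial$. The preimages $E_j$ of the standard generators of $\cD_B$ form a complete exceptional sequence with $\partial E_j\cong G_\rho B_j$. Hence $c(E_j)=c_j$. This also proves the last assertion of the theorem.

\emph{Injectivity.} Let $(E_j)$ and $(E'_j)$ be complete sequences of $\cD_C$ with the same strands $c_j$. By Lemma~\ref{top} the $c_j$ form a basis of the direct summand $H$. So, after shifting the $E'_j$, there is $\rho$ of rank one with $\partial E'_j\cong G_\rho\partial E_j$ for all $j$. Apply Lemma~\ref{tech}~$d)$ to each of the two sequences, with $B'_j=\partial E'_j$. Composing one equivalence with the inverse of the other, we obtain an autoequivalence $\alpha$ of $\cD_C$ with
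\[
\alpha E_j\cong E'_j,\qquad\partial\alpha\cong G_\rho\partial.
\]

We claim that $\alpha L_i\cong L_i$ for all $i$. Let $\cV_i$ be generated by $L_i,\dots,L_n$. Shift $X_{b_i}$ so that there is a nonzero morphism $\partial L_i\to X_{b_i}$. Testing on $L_i,\dots,L_n$ with (F2) shows that it is universal for $\cV_i$. Suppose that $\alpha\cV_i=\cV_i$, which is true for $i=1$. Since $G_\rho X_{b_i}\cong X_{b_i}$, we have isomorphisms
\[
\Hom(\alpha X,L_i)\cong\Hom(G_\rho\partial X,X_{b_i})\cong\Hom(\partial X,X_{b_i})\cong\Hom(X,L_i),
\]
natural in $X\in\cV_i$. By Yoneda's lemma, $\alpha L_i\cong L_i$. It follows that $\alpha$ preserves $\cV_{i+1}=\{X\in\cV_i:\Hom^*(X,L_i)=0\}$, and the claim follows by induction.

The claim gives $G_\rho\widehat C_i\cong\widehat C_i$. By (F1), $\rho$ has trivial monodromy along every $C_i$, hence on $H$, hence along every $c_j$. So $\partial E'_j\cong\partial E_j$, and we may repeat the argument with $\rho$ trivial. Then $\alpha\cong\id$ by Lemma~\ref{tech}~$e)$, and $E_j\cong E'_j$ for all $j$.
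\end{proof}

\subsection{Proof of Lemma~\ref{tech}}\label{sec:proof}

Write $\cA=\cA_B$ and $\cD=\cD_B$, and let $\cB$ be the bimodule $\cF(\partial-,\partial-)$. Restriction identifies the derived categories of $\cD$-bimodules and of $\cA$-bimodules. We begin with two lemmas about bimodules.

\begin{lemma}\label{directed}
Let $M$ be an $\cA$-bimodule such that $M(L_i,L_j)$ is acyclic for $i>j$ and has cohomology only in degree $0$ for $i=j$. Then $\Hom(M,\cA^\vee[-1])=0$.
\end{lemma}

\begin{proof}
This space is dual to $H^1$ of the Hochschild chain complex of $M$. The normalized complex is built from the terms
\[
M(L_{i_p},L_{i_0})\otimes\cA(L_{i_{p-1}},L_{i_p})\otimes\dots\otimes\cA(L_{i_0},L_{i_1})[p],\qquad i_0<\dots<i_p.
\]
Those with $p>0$ are acyclic, and those with $p=0$ have cohomology only in degree $0$.
\end{proof}

\begin{lemma}\label{triangle}
The map given by $\partial$ extends to a triangle of bimodules
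\[
\cD\longrightarrow\cB\longrightarrow\cD^\vee[-1]\longrightarrow\cD[1].
\]
\end{lemma}

\begin{proof}
We work over $\cA$. Composing (F5) with the dual of the inclusion $\cA\subset\cB$ gives a map $\cB\to\cA^\vee[-1]$. It vanishes on $\cA$ by Lemma~\ref{directed}, so it factors through $\cB/\cA$. Consider the resulting map at $(L_i,L_j)$. For $i<j$ both sides vanish. For $i>j$ it is the isomorphism (F5). For $i=j$ it induces the isomorphism $\Hom(B_i,B_i[1])\to\Hom(B_i,B_i)^*$ on cohomology. Hence $\cB/\cA\cong\cA^\vee[-1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $a)$]
Lemma~\ref{triangle} gives a long exact sequence
\begin{equation}\label{les}
\Hom^p(X,Y)\to\Hom^p(\partial X,\partial Y)\to\Hom^{1-p}(Y,X)^*\to\Hom^{p+1}(X,Y).
\end{equation}
Both assertions follow from it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $b)$]
Let $Y=R_\cU Z$. There is a triangle $Y'\to Y\to Y''$ with $Y'\in\cV$ and $Y''$ a sum of shifts of $E$. Since $\Hom^*(\cV,Y'')=0$, the composite $\partial Y'\to\partial Y\to Z$ is universal for $\cV$. The octahedral axiom gives a morphism of triangles
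\[
\begin{array}{ccccc}
\partial Y'&\longrightarrow&\partial Y&\longrightarrow&\partial Y''\\
\|&&\downarrow&&\downarrow\\
\partial Y'&\longrightarrow&Z&\longrightarrow&T_\cV Z
\end{array}
\]
whose last vertical map has cone $T_\cU Z$. The map $\Hom^*(E,Y')\to\Hom^*(\partial E,\partial Y')$ is bijective by $a)$. The map $\Hom^*(E,Y)\to\Hom^*(\partial E,Z)$ is bijective by universality. By the five lemma, so is $\Hom^*(E,Y'')\to\Hom^*(\partial E,T_\cV Z)$. Thus the last vertical map is the evaluation map, whose cone is $T_{\partial E}T_\cV Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $c)$]
For $Y=R_\cU X_a$ we have $\Hom(Y,Y)\cong\Hom(\partial Y,X_a)=0$, so $Y=0$. Hence $\Hom^*(\partial X,X_a)=0$ for all $X\in\cU$ and all arcs $a$. As the arcs generate $\cF$, the functor $\partial$ vanishes on $\cU$.

By \eqref{les}, for $X\in\cU$ and any $X'\in\cD$, the spaces $\Hom^*(X,X')$ and $\Hom^*(X',X)$ now have the same dimension. So the two orthogonals of $\cU$ agree, and $\cD=\cU\oplus\cU^\perp$. Each $L_i$ is indecomposable and has $\partial L_i\neq0$, so it lies in $\cU^\perp$. The $L_i$ generate $\cD$, and therefore $\cU=0$.
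\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $d)$]
Let $\mathcal E\subset\cD$ be the directed dg subcategory on the $E_j$. Its triangulated hull is equivalent to $\cD$, because the sequence is exceptional and full. Put $B''_j=G_\rho\partial E_j$. By $a)$, the functor $G_\rho\partial$ restricts to a quasi-equivalence $\mathcal E\to\cA_{B''}$. This proves the assertion for $B''$.

To pass to $B'$, choose cocycles $u_j:B''_j\to B'_j$ representing isomorphisms. Consider the sub-bimodule of $\cF(\partial''-,\partial'-)$ whose $(i,j)$ component is the whole complex for $i<j$, is $\Bbbk u_j$ for $i=j$, and is zero for $i>j$. It defines an equivalence $\beta:\cD_{B'}\to\cD_{B''}$ with $\beta L'_j\cong L''_j$, and its inclusion gives $\partial''\beta\cong\partial'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $e)$]
The $\cA$-bimodule $M=\cD(-,\alpha-)$ satisfies the hypothesis of Lemma~\ref{directed}. The functor $\partial$ gives a map $M\to\cF(\partial-,\partial\alpha-)\cong\cB$. By Lemmas~\ref{directed} and~\ref{triangle} it lifts to a map $M\to\cA$. On cohomology at $(L_i,L_j)$, the maps $M\to\cB$ and $\cA\to\cB$ are injective and have the same image: everything for $i<j$, the part of degree $0$ for $i=j$, and zero for $i>j$. So the lift is an isomorphism, which means that $\alpha\cong\id$.
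\end{proof}

\begin{proof}[Proof of Lemma~\ref{tech} $f)$]
Let $\cU$ be an orthogonal of a complete exceptional sequence. Hochschild homology is additive on semiorthogonal decompositions \cite{Kel}, and each exceptional object contributes one dimension. Comparing with $(L_1,\dots,L_k)$ gives $\HH_*(\cU)=0$. Dually, there are no bimodule morphisms from $\cU$ to any shift of $\cU^\vee$. Restricting Lemma~\ref{triangle} to $\cU$, we obtain
\[
\Hom(\id_\cU,\id_\cU[p])\xrightarrow{\ \sim\ }\Hom(\partial|_\cU,\partial|_\cU[p])\qquad\text{for all }p.
\]
Hence $M\mapsto\partial M$ is fully faithful on the triangulated category $\mathcal K$ of endofunctors of $\cU$ generated by $\id_\cU$.

Fix an arc $a$ and a universal morphism $\eta:\partial Y\to X_a$ for $\cU$. Call a local system \textbf{unipotent} if it is an iterated extension of the trivial system $\Bbbk$. We claim that for each unipotent $V$ there are $M_V\in\mathcal K$ and an isomorphism $\partial M_V\cong G_V\partial|_\cU$ such that
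\begin{equation}\label{univ}
\partial M_VY\cong G_V\partial Y\xrightarrow{\ G_V\eta\ }G_VX_a
\end{equation}
is universal.

For $V=\Bbbk$ take $M_V=\id_\cU$. In general, choose an exact sequence $0\to V'\to V\to\Bbbk\to0$ and use induction on the rank. By full faithfulness, the connecting morphism $\partial|_\cU\to G_{V'}\partial|_\cU[1]\cong\partial M_{V'}[1]$ comes from a morphism $\id_\cU\to M_{V'}[1]$. Let $M_V$ be its fibre. Then the triangle $\partial M_{V'}\to\partial M_V\to\partial$ is isomorphic to $G_{V'}\partial\to G_V\partial\to\partial$ on $\cU$, by an isomorphism extending the given ones on the outer terms. Evaluate at $Y$ and map, by $\eta$, to the triangle $G_{V'}X_a\to G_VX_a\to X_a$. The two outer morphisms are universal. By the five lemma so is \eqref{univ}, which proves the claim.

If $V$ has rank $r$, then $G_VX_a\cong X_a^{\oplus r}$. Uniqueness of universal morphisms gives $M_VY\cong Y^{\oplus r}$. Therefore
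\begin{equation}\label{stable}
G_V\partial Y\cong(\partial Y)^{\oplus r}\quad\text{for every unipotent $V$ of rank $r$.}
\end{equation}

Suppose that $\partial Y\ne0$. Let a shift of $B_{c,W}$ be one of its indecomposable summands, and let $N$ be the largest rank of a local system among these summands. The curve $c$ is a nontrivial element of the free group $\pi=\pi_1(\Sigma)$, so $(c-1)^N\neq0$ in $\Bbbk[\pi]$. By the Magnus embedding, the powers of the augmentation ideal $J\subset\Bbbk[\pi]$ intersect in zero. Choose $m$ with $(c-1)^N\notin J^m$ and put $V=\Bbbk[\pi]/J^m$.

This local system is unipotent, and its monodromy along $c$ has a Jordan block of size greater than $N$. The same is true of $W\otimes V|_c$, because $W$ has a subsystem of rank one over the algebraic closure. So $W\otimes V|_c$ has an indecomposable summand of rank greater than $N$. This contradicts \eqref{stable}, by Lemma~\ref{tensor} and (F1). Thus $\partial Y=0$ for every arc $a$, and $\cU=0$ by $c)$.
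\end{proof}

\section{String algebras and path algebras}\label{sec:alg}

We now construct the plumbing of $\Lambda$. If $\Lambda$ lies in both classes, either construction may be used.

In class (S), call two arrows consecutive if their product is not in $I$. This relation divides the arrows into maximal paths, which we call \textbf{threads}. In class (H), let each single arrow be a thread. For a thread $u_1\to u_2\to\dots\to u_m$, let $g(p)$ be the largest $q$ such that its subpath from $u_p$ to $u_q$ is not in $I$. The function $g$ is nondecreasing, and the vertices $u_p$ are distinct.

\begin{definition}\label{surface}
For each thread take a large rectangle with the horizontal framing. On its bottom side draw, for $p=1,\dots,m$, the semicircle with diameter $[p,\,g(p)+\delta_p]$. Here $0<\delta_1<\dots<\delta_m<1$ are chosen so that no three semicircles meet at a point. Orient the $p$th semicircle from left to right and label it $u_p$.

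For each vertex $u$, put the semicircles labeled $u$ in any cyclic order. Join the end of each to the start of the next by a band, compatibly with the orientations of the rectangles. Let $\Sigma$ be the resulting surface. The semicircles labeled $u$ and the cores of their bands form a simple closed curve $C_u$.

Number the vertices so that arrows go from larger to smaller numbers in class (S), and from smaller to larger numbers in class (H). Put $\varphi=t_{C_1}\cdots t_{C_n}$.
\end{definition}

\begin{example}
Take the quiver $u_1\to\dots\to u_n$ modulo the paths of length $\ell\ge3$. There is one thread, and $\Sigma$ is a disc with $n$ bands. The curves of $u_p$ and $u_q$ cross once if $0<|p-q|<\ell$, and are disjoint if $|p-q|\ge\ell$.
\end{example}

Along a semicircle, the angle $\theta$ from the framing to the tangent vector falls from $\pi/2$ to $-\pi/2$. Extend the framing over each band so that $\theta$ rises back to $\pi/2$ along the core. This grades every $C_u$, and we use these gradings for the objects $\widehat C_u$. Let $b_u$ be the cocore of one band of $C_u$, and mark its endpoints. It crosses $C_u$ once and misses all the other curves. So $C=(C_1,\dots,C_n)$ is a plumbing.

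Write $P_u$, $I_u$ and $S_u$ for the indecomposable projective, indecomposable injective and simple representations at $u$.

\begin{proposition}\label{realize}
There is an equivalence $\cD_C\simeq D^b(\Lambda)$. It sends $L_u$ to $P_u$ in class (S), and to $S_u$ in class (H).
\end{proposition}

\begin{proof}
Both sides of the core of a band are joined to $\partial\Sigma$ in the complement of the curves. So an immersed polygon with boundary on the curves cannot enter a band, and lies in one rectangle. Two semicircles cross at most once. Hence there are no bigons, and the curves are in minimal position.

In a rectangle, the semicircles $p<q$ cross if and only if $q\le g(p)$. At the crossing, semicircle $q$ has the larger slope. By (F2) the crossing has degree $0$ from $u_q$ to $u_p$, and degree $1$ from $u_p$ to $u_q$.

In class (S), the directed category therefore has cohomology only in degree $0$, so it is formal. The crossings correspond to the nonzero paths of positive length in $\Lambda$. Three semicircles in one rectangle bound a triangle if and only if they cross pairwise, and the triangle is then unique. By (F3), the product of the crossings of the arrows along a path is a nonzero multiple of the crossing of that path if the path is not in $I$, and is zero otherwise. So the $L_u$ span a category isomorphic to that of the $P_u$. The $P_u$ generate $D^b(\Lambda)$, since $Q$ is acyclic.

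In class (H), the space $\Hom^*(L_u,L_v)$ for $u<v$ lies in degree $1$ and has a basis indexed by the arrows $u\to v$. The same holds for the full exceptional sequence $(S_1,\dots,S_n)$. In a strictly unital minimal $A_\infty$-model of either category, every product of morphisms of degree $1$ has degree $2$, and so vanishes. Hence the two models are isomorphic.
\end{proof}

The size of an exceptional object can be read from its strand.

\begin{corollary}\label{dim}
In class (S), $i(c(X),b_u)$ is the number of copies of $P_u$ in the minimal projective complex of an exceptional object $X$. In class (H), $i(c(X),b_u)=\dim X_u$ for an exceptional representation $X$.
\end{corollary}

\begin{proof}
Let $Y=R_{\cD_C}X_{b_u}$. By (F2), $i(c(X),b_u)=\dim\Hom^*(X,Y)$ and $\dim\Hom^*(L_v,Y)=\delta_{uv}$. The second formula shows that $Y$ is a shift of $S_u$ in class (S), and a shift of $I_u$ in class (H).
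\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts $a)$ and $b)$ follow from Proposition~\ref{realize}, Theorem~\ref{bij} and Proposition~\ref{pairs}. In class (H), every exceptional sequence is an initial segment of a complete one \cite{CB,Rin}. So by $a)$ the map in $c)$ is well defined and surjective. It is injective by Corollary~\ref{dim}, since an exceptional representation is determined by its dimension vector.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Type $\mathbb A$ without relations}

We use the notation of \cite{GIMO}. The vertices of $Q_\epsilon$ are numbered along the line, and $\epsilon_j=+$ or $-$ according as the arrow is $j\to j+1$ or $j\leftarrow j+1$. The indecomposable $X_{i,j}$ has support $[i+1,j]$.

The surface of class (H) is a neighborhood of a chain of $n$ curves. It is thus the double cover of a disc branched at $n+1$ collinear points $\epsilon_0,\dots,\epsilon_n$. The curve $C_j=c(S_j)$ is the preimage of the segment from $\epsilon_{j-1}$ to $\epsilon_j$, and $t_{C_j}$ lifts the half twist about that segment.

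If $\epsilon_j=-$, then $X_{i,j+1}$ is the left mutation of $X_{i,j}$ through $S_{j+1}$. If $\epsilon_j=+$, then $X_{i,j}$ is the left mutation of $X_{i,j+1}$ through $S_{j+1}$. By Theorem~\ref{main}~$b)$,
\[
c(X_{i,j+1})=t_{C_{j+1}}^{\mp1}\,c(X_{i,j})\qquad\text{for }\epsilon_j=\pm.
\]
By induction, $c(X_{i,j})$ is the preimage of a monotone path from $\epsilon_i$ to $\epsilon_j$ that passes the positive points on one side and the negative points on the other. Up to a reflection of the plane, this path is the strand of $X_{i,j}$ in \cite{GIMO}. So Theorem~\ref{main}~$c)$ for $Q_\epsilon$ is the lift of their bijection.

\subsection{Plane curve singularities}

The Fukaya--Seidel category of an isolated plane curve singularity is the category $\cD_B$ of a distinguished basis $B$ of vanishing cycles in its Milnor fibre \cite{Sei08}.

\begin{corollary}
The complete exceptional sequences of this category are in bijection with the factorizations of the geometric monodromy into right-handed Dehn twists about homologically nontrivial curves.
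\end{corollary}

\begin{proof}
The link of the singularity is the closure of a positive braid. Its fibre is therefore obtained from a disc by successively plumbing positive Hopf bands \cite{Sta}. Their cores, listed from last to first, form a basis of $H_1$ and so are gradable for some framing. With the cocores as the arcs $b_i$, they form a plumbing $C$ whose monodromy is the geometric monodromy. A distinguished basis is a labeled strand diagram. Now apply both assertions of Theorem~\ref{bij}.
\end{proof}

\subsection{Shorter sequences}

One would like Theorem~\ref{main}~$c)$ to hold in class (S) as well. It fails already for $k=1$.

\begin{example}\label{sharp}
Take Bondal's quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $\alpha_1,\alpha_2$ followed by $\beta_1,\beta_2$ and relations $\beta_1\alpha_2=\beta_2\alpha_1=0$. This algebra is of class (S). It has an exceptional representation $X$ with dimension vector $(1,1,1)$ \cite{Kuz}. For a class $y=(y_1,y_2,y_3)$ one computes
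\[
\chi(y,X)=y_1-y_2+y_3,\qquad\chi(y,y)=(y_1-y_2+y_3)^2.
\]
Suppose that $c(X)$ were the first strand of a labeled strand diagram. By Theorem~\ref{main}~$a)$ and Proposition~\ref{pairs}~$b)$, there would be a complete sequence with $[E_1]=\pm[X]$. Then $\chi(E_2,E_1)=0$ would force $\chi(E_2,E_2)=0$, which is impossible.
\end{example}

\end{document}
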